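\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\He}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\title{On gradient bounds for random walks\\ on groups of polynomial growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The H.-Q. Li inequality is an $L^1$ gradient bound, uniform in time, for the heat semigroup of the Heisenberg group. It has recently been extended to all connected Lie groups of polynomial growth. We show that it already holds before the central limit is taken. Every symmetric random walk with a bounded, compactly supported density on a locally compact group of polynomial growth satisfies it, with a constant independent of the number of steps. Conversely, the weaker Driver--Melcher inequality forces polynomial growth, and so does the existence of couplings at bounded distance. Each of these properties therefore characterizes the virtually nilpotent groups among finitely generated groups. We deduce Bobkov and logarithmic Sobolev inequalities for random walks on these groups. The heat kernel bound on nilpotent Lie groups follows as a limit.
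\end{abstract}

{\small\noindent\textbf{Keywords:} Random walks ; Heisenberg group ; gradient bounds ; polynomial growth ; couplings\\
\textbf{AMS-MSC:} 60B15 ; 22E30 ; 20F69}

{\footnotesize\tableofcontents}

\section{Introduction}

On a commutative group, convolution commutes with differences. The gradient of a convolution is then at most the convolution of the gradient, and many functional inequalities follow from this one fact. In this paper we determine the groups on which it survives, up to a constant, for the powers of a random walk.

\subsection*{The diffusion case}

Let $L=X_1^2+\cdots+X_k^2$ be a left invariant sub-Laplacian on a Lie group, and let $\nabla_{\!L}f=(X_1f,\ldots,X_kf)$. On the Heisenberg group $\He$, where no lower bound on the Ricci curvature is available, Driver and Melcher \cite{DM} proved that
\begin{equation}\label{DM}
|\nabla_{\!L}e^{tL}f|^2\le C\,e^{tL}(|\nabla_{\!L}f|^2),\qquad t\ge0,
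\end{equation}
and H.-Q. Li \cite{Li} obtained the stronger bound
\begin{equation}\label{Li}
|\nabla_{\!L}e^{tL}f|\le C\,e^{tL}|\nabla_{\!L}f|,\qquad t\ge0.
\end{equation}
Bakry, Baudoin, Bonnefont and Chafa\"\i\ \cite{BBBC} gave two further proofs of \eqref{Li} and derived isoperimetric inequalities from it. Melcher \cite{Mel} extended \eqref{DM} to nilpotent Lie groups. The bound \eqref{Li} was extended to H-type groups in \cite{Eld,HuLi}, and to other groups of step two in \cite{MZ}. The most general result we know is due to Baudoin and Yang \cite[Theorem E]{BY}, who obtain \eqref{Li} on every connected Lie group of polynomial growth. Their proof goes through a Li--Yau inequality for strongly local Dirichlet forms. By Kuwada's duality \cite{Ku}, \eqref{Li} amounts to the existence of couplings of heat kernels at bounded distance. All these results concern diffusions.

\subsection*{Random walks}

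Let $G$ be a second countable locally compact group, with a left Haar measure denoted by $dx$ or $\vol$. We call a probability measure $\mu$ on $G$ \emph{admissible} if it is symmetric, has a bounded density, and its support $S$ is compact and generates $G$. On a discrete group, this is any symmetric measure with finite generating support. No laziness or aperiodicity is assumed.

Let $|x|$ be the word length with respect to $S$, let $d(x,y)=|x^{-1}y|$, and let $B_r=\{|x|\le r\}$. The group has \emph{polynomial growth} if $\vol(B_r)\le Cr^C$ for some $C$ and all $r\ge1$. For a bounded Borel function $f$ we set
$$
Pf(x)=\int f(xs)\,d\mu(s),\qquad H_tf=e^{t(P-I)}f,\qquad
|\nabla f|(x)=\int|f(xs)-f(x)|\,d\mu(s).
$$
On a discrete group, $|\nabla f|^2$ is comparable to the carr\'e du champ $\Gamma f(x)=\frac12\int(f(xs)-f(x))^2d\mu(s)$.

\begin{thm}\label{th:main}
For any admissible measure $\mu$ on $G$, the following are equivalent.
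\begin{enumerate}
\item[(i)] $G$ has polynomial growth.
\item[(ii)] There is $C$ such that $|\nabla P^nf|\le C\,P^n|\nabla f|$ for all $f$ and all $n\ge0$.
\item[(iii)] There is $C$ such that $|\nabla H_tf|\le C\,H_t|\nabla f|$ for all $f$ and all $t\ge0$.
\item[(iv)] There is $C$ such that $|\nabla H_tf|^2\le C\,H_t(|\nabla f|^2)$ for all $f$ and all $t\ge0$.
\item[(v)] There is $C$ such that, for all $x,y\in G$ and $n\ge0$, the laws $P^n(x,\cdot)$ and $P^n(y,\cdot)$ have a coupling $(Z,Z')$ with $d(Z,Z')\le C\,d(x,y)$ almost surely.
\end{enumerate}
In particular, by Gromov's theorem \cite{Gr}, a finitely generated group satisfies any of (ii)--(v) if and only if it is virtually nilpotent.
\end{thm}

The main implication is (i)$\Rightarrow$(ii). To our knowledge it is new even for simple random walk on the discrete Heisenberg group. It strengthens \eqref{Li}: on $\He$, and on any nilpotent Lie group, the walk with steps $\exp(\pm\delta X_i)$ satisfies (ii) with a constant independent of $\delta$ and $n$, and \eqref{Li} is the limit $\delta\to0$ (section \ref{se:limit}). The implications (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) follow by Poisson averaging and the Cauchy--Schwarz inequality. The theorem shows that they can be reversed, so that for these walks the Driver--Melcher and H.-Q. Li inequalities are equivalent. It is important that a constant is allowed: nonnegative Ollivier--Ricci curvature of a Cayley graph, which is a coupling property with constant one, forces the group to be virtually abelian, see \cite{BB,Oll}.

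Symmetry can be weakened. Call $\mu$ \emph{centered} if $\int\chi\,d\mu=0$ for every homomorphism $\chi:G\to\R$.

\begin{thm}\label{th:centered}
Let $G$ be a finitely generated group of polynomial growth. Let $\mu$ be a probability measure, not necessarily symmetric, whose support is a finite symmetric generating set containing the identity $e$. If $\mu$ is centered, then (ii)--(v) hold. On the discrete Heisenberg group, (ii) holds if and only if $\mu$ is centered.
\end{thm}

We do not classify the non-centered walks satisfying (ii) on other groups, we do not know whether the exponent $2$ in (iv) may be replaced by any finite exponent, and our constants are not explicit.

The reduction of \eqref{Li} to a Cheeger type inequality comes from \cite{BBBC}, see also \cite{Eld}. Baudoin and Yang \cite{BY} prove a weighted inequality of this kind from the growth in time of the heat kernel far from the diagonal. Our proof has the same outline: lemma \ref{le:grow}, corollary \ref{co:grad} and proposition \ref{pr:cheeger} are counterparts of their Lemma 4.5, Corollary 4.6 and Lemma 4.8. The arguments have to be different, for two reasons. First, there is no chain rule and no differential Li--Yau inequality at our disposal. Second, (ii) must hold for functions supported where $|x|$ is of order $n$. In that region the Gaussian lower bound and the Harnack inequality break down: already on $\Z$, the probabilities of being at $n-2$ and at $n$ after $n$ steps have ratio $n$. We compare the kernel at different times by cutting the walk into blocks and changing the duration of one block, and we treat the region $|x|\simeq n$ by following the last steps of the walk. The converse implications use entropy increments, a classical tool \cite{KV}. For a recent entropy criterion for polynomial growth, see \cite{Bl}.

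Section \ref{se:facts} contains the preliminary estimates, and section \ref{se:time} the comparison in time. We prove (i)$\Rightarrow$(ii) in section \ref{se:Li} and complete the proofs of both theorems in section \ref{se:conv}. Section \ref{se:inegs} gives the consequences.

\section{Elementary properties of the walk}\label{se:facts}

The letters $c,C$ denote positive constants depending only on $G$ and $\mu$, which may change from line to line. Since $P$ and $|\nabla\cdot|$ commute with left translations, it is enough to prove pointwise inequalities at $e$. We write $(Z_n)$ for the walk started at $e$.

\subsection{Estimates at a fixed time}\label{se:fixed}

No growth assumption is made in this subsection. We normalize the Haar measure so that $\mu$ has a Borel density $p_1\le1$, vanishing off $S$. The law $\mu^{*n}$ of $Z_n$ has support $S^n\subset S^{n+2}$ and density $p_n\le1$, where
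$$
p_{n+1}(x)=\int p_n(s^{-1}x)\,d\mu(s).
$$
For $n\ge2$ the function $p_n$ is continuous, and $p_2(e)>0$. Hence $p_{n+2}(x)=\int p_2(y^{-1}x)\,d\mu^{*n}(y)$ is positive on $S^n$, and by compactness
\begin{equation}\label{eq:pos}
\inf_{S^n}p_{n+2}>0.
\end{equation}

\begin{lem}\label{le:fixed}
For every $n\ge1$ there is $C_n$ such that, for all $f$,
$$
\int|f-P^nf(e)|\,(p_n+p_{n+1})\,dx\le C_n\,P^n|\nabla f|(e).
$$
\end{lem}

\begin{proof}
Let $\nu=\mu^{*n}$ and $k(x,x')=\int p_1(x^{-1}y)p_1(x'^{-1}y)\,dy$. This kernel is continuous, symmetric, left invariant, at most $1$, and positive on the diagonal. Inserting $f(y)$ between $f(x)$ and $f(x')$ gives
\begin{equation}\label{eq:k}
k(x,x')\,|f(x)-f(x')|\le|\nabla f|(x)+|\nabla f|(x').
\end{equation}

Join two points $x,x'$ of $S^n$ when $k(x,x')>0$. The connected components of this graph are open in $S^n$, so each has positive $\nu$-measure. The set $\{p_1>0\}$ is symmetric up to a null set, so $k(e,u)>0$ if and only if $p_2(u)>0$. Thus $k(e,ss')>0$ and $k(s,s')>0$ for $\mu\otimes\mu$-almost every $(s,s')$. Almost every product $s_1\cdots s_n$ is therefore joined to $s_1\cdots s_{n-2}$, and so on down to $e$ or to $s_1$, according to the parity of $n$. It follows that $\nu\otimes\nu$-almost every pair lies in a common component. Hence the graph is connected.

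Let $k_j$ be the $j$-th iterate of $k$ with respect to $\nu$. The open sets $\{k_j>0\}$ increase to $S^n\times S^n$, so by compactness $k_j\ge\eta>0$ on $S^n\times S^n$ for some $j$. The triangle inequality along a chain of length $j$, the bound $k\le1$ and \eqref{eq:k} give
$$
\eta\iint|f(x)-f(x')|\,d\nu\,d\nu\le j\iint k(x,x')|f(x)-f(x')|\,d\nu\,d\nu\le2j\,P^n|\nabla f|(e).
$$
This bounds the term with $p_n$. The other one follows, since $\E|f(Z_{n+1})-f(Z_n)|=P^n|\nabla f|(e)$.
\end{proof}

\begin{cor}\label{co:fixed}
For each fixed $n$, the inequality in (ii) holds with a constant depending on $n$. Moreover, for every integer $R\ge1$,
\begin{align}
\sup_{|a|\le R}|Pf(xa)-Pf(x)|&\le C_R\,P^{R+2}|\nabla f|(x),\label{eq:smooth}\\
P|\nabla f|&\le C\,P^2|\nabla f|.\label{eq:shift}
\end{align}
\end{cor}

\begin{proof}
The first assertion follows from $|\nabla P^nf|(e)\le\int|f-P^nf(e)|\,p_{n+1}\,dx$. If $|a|\le R$, then $P(a,\cdot)$ has a density at most $1$, carried by $S^R\cup S^{R+1}$. By \eqref{eq:pos} this density is at most $C_R(p_{R+2}+p_{R+3})$, and \eqref{eq:smooth} follows from lemma \ref{le:fixed} with $n=R+2$. Finally, $P|\nabla f|(e)\le\int|f-P^2f(e)|(p_1+p_2)\,dx$ and $p_1\le Cp_3$, so \eqref{eq:shift} follows from the case $n=2$.
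\end{proof}

\subsection{Gaussian bounds}\label{se:gauss}

From here to the end of section \ref{se:Li}, $G$ has polynomial growth. It is then unimodular, and there is an integer $D\ge0$ such that $cr^D\le\vol(B_r)\le Cr^D$ for $r\ge1$. This is due to Guivarc'h and Losert, see \cite{Br}.

In proving (ii) we may assume that the walk is bipartite. Indeed, we can replace $G$ by the open subgroup of $G\times\Z/2\Z$ generated by $S\times\{1\}$, and $\mu$ by $\mu\otimes\delta_1$. This preserves admissibility and polynomial growth, and changes neither $Pf$ nor $|\nabla f|$ when $f$ depends only on the first coordinate. We thus assume that $x\mapsto|x|\bmod2$ is a continuous homomorphism, and we put
$$
G_n=\{x:\ |x|\equiv n \bmod 2\}.
$$
The function $p_n$ vanishes off $G_n\cap B_n$. There is $\kappa\ge1$ such that, for all $n\ge1$, $x\in G$ and $u\in S^2$,
\begin{align}
p_n(x)&\le\kappa\,n^{-D/2}e^{-|x|^2/(\kappa n)},\label{eq:up}\\
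|p_n(xu)-p_n(x)|+|p_n(ux)-p_n(x)|&\le\kappa\,n^{-(D+1)/2}e^{-|x|^2/(\kappa n)},\label{eq:diff}\\
p_n(x)&\ge\kappa^{-1}n^{-D/2}e^{-\kappa|x|^2/n}\quad\text{if }x\in G_n,\ 1+|x|\le n/\kappa.\label{eq:low}
\end{align}
Hebisch and Saloff-Coste \cite[Theorem 5.1]{HSC} prove these three bounds, with no parity condition, for any symmetric bounded compactly supported density which is bounded below on an open generating neighborhood of $e$. Left and right differences are exchanged by inversion. Their theorem applies to $p_2$ on $G_0$. Indeed, the open set $\{p_2>0\}$ is dense in $S^2$ and so generates $G_0$, and by compactness of $S^2$ so does $\{p_2>\eta\}$ for small $\eta$. This gives the bounds for even $n$, and one more convolution with $\mu$ gives them for odd $n$.

We fix an even integer $A\ge5\kappa^2$.

\begin{lem}\label{le:block}
Let $1\le m\le\ell\le2m$ be integers, and let $k$ be even with $Am\le k\le2Am$. Then, for $y\in G$ and $u\in S^2$,
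\begin{align}
|y|\,p_\ell(y)&\le C\sqrt m\;p_{\ell+k}(y),\label{eq:b1}\\
|p_\ell(yu)-p_\ell(y)|+|p_\ell(uy)-p_\ell(y)|&\le\frac{C}{\sqrt m}\;p_{\ell+k}(y).\label{eq:b2}
\end{align}
\end{lem}

\begin{proof}
The left sides vanish unless $y\in G_\ell$ and $1+|y|\le5m$. In that case \eqref{eq:low} gives $p_{\ell+k}(y)\ge c\,m^{-D/2}e^{-|y|^2/(4\kappa m)}$. The Gaussian factor in \eqref{eq:up} and \eqref{eq:diff} at time $\ell$ is at most $e^{-|y|^2/(2\kappa m)}$, and both bounds follow.
\end{proof}

\section{Comparison of the kernel at different times}\label{se:time}

The constants in the exponents of \eqref{eq:up} and \eqref{eq:low} do not match, so dividing one bound by the other says little about $p_{n+k}(x)/p_n(x)$ when $|x|\gg\sqrt n$. We use them instead on short blocks of the walk. Set
$$
\rho_n(x)=\frac1{\sqrt n}+\frac{|x|}{n}.
$$
The next two lemmas identify $\rho_n(x)^{-2}$ as the time needed for $p_n(x)$ to grow by a constant factor, when $\sqrt n\ll|x|\ll n$. The first one holds with no restriction on $x$.

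\begin{lem}[Adding time]\label{le:grow}
There is $C_0$ such that, for every even $k$ with $A\le k\le n$ and every $x\in G$,
$$
\frac{|x|\sqrt k}{n}\,p_n(x)\le C_0\,p_{n+k}(x).
$$
\end{lem}

\begin{proof}
Let $m=\lfloor k/A\rfloor$, and write $n=\ell_1+\cdots+\ell_N$ with $m\le\ell_i\le2m$. Since $|y_1\cdots y_N|\le\sum|y_i|$, the bound \eqref{eq:b1} gives
$$
|x|\,p_n(x)\le\sum_{i=1}^N\bigl(p_{\ell_1}*\cdots*(|\cdot|\,p_{\ell_i})*\cdots*p_{\ell_N}\bigr)(x)\le CN\sqrt m\;p_{n+k}(x).
$$
It remains to note that $N\le n/m$ and $m\ge k/(2A)$.
\end{proof}

\begin{lem}[Removing time]\label{le:slow}
There are $\eps\in(0,1/2)$ and $C$ such that, if $\rho_n(x)\le\eps$ and $j\ge0$ is even,
$$
p_{n+j}(x)\le C^{1+j\rho_n(x)^2}\,p_n(x).
$$
\end{lem}

\begin{proof}
We may assume that $x\in G_n$. Let $\rho=\rho_n(x)$ and $m=\lfloor\rho^{-2}/4\rfloor$. Then $m\le n/4$, and $m$ is large when $\eps$ is small. Suppose first that $j\le m$. Write $n+j=\ell_1+\cdots+\ell_N$ with $N\ge2$ and $2m\le\ell_i\le4m$. We have $|x|^2/n\le n\rho^2\le N$. If $\eps\le1/\kappa$, then \eqref{eq:low} applies and gives
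\begin{equation}\label{eq:total}
p_{n+j}(x)\ge\kappa^{-1}(4mN)^{-D/2}e^{-\kappa N}.
\end{equation}

Split $p_{\ell_i}=a_i+b_i$, where $a_i$ is the restriction of $p_{\ell_i}$ to $B_{\lambda\sqrt m}$. By \eqref{eq:b1}, $\E|Z_\ell|\le C\sqrt\ell$ for every $\ell$, so $\int b_i\le C/\lambda$. Expand $(a_1+b_1)*\cdots*(a_N+b_N)(x)$ into $2^N$ terms, and consider a term with more than $N/2$ factors $b_i$. Bound its last factor in $L^\infty$ and the others in $L^1$. At least $\lfloor N/2\rfloor\ge N/3$ of these others are of type $b_i$, so for large $\lambda$ the term is at most $\kappa m^{-D/2}(C/\lambda)^{N/3}$. In view of \eqref{eq:total}, we can fix $\lambda$, independently of $N$ and $m$, so that all such terms together contribute at most $\frac12p_{n+j}(x)$.

Each remaining term has at least $N/2$ factors $a_i$. Therefore
$$
\frac N4\,p_{n+j}(x)\le\sum_{i=1}^N\bigl(p_{\ell_1}*\cdots*a_i*\cdots*p_{\ell_N}\bigr)(x).
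$$
Choose $\eps$ so small that $1+\lambda\sqrt m\le m/\kappa$. Since $m\le\ell_i-j\le4m$ and $j$ is even, \eqref{eq:up} and \eqref{eq:low} give $a_i\le Cp_{\ell_i-j}$. Each summand is then at most $Cp_n(x)$, and $p_{n+j}(x)\le4Cp_n(x)$.

As $\rho_n(x)$ decreases with $n$, this estimate can be iterated with time steps of length $2\lfloor m/2\rfloor\ge c\rho^{-2}$. This gives the result for every even $j$.
\end{proof}

The number $\eps$ is now fixed.

\begin{cor}\label{co:grad}
If $\rho_n(x)\le\eps$ and $u\in S^2$, then
\begin{equation}\label{eq:loggrad}
|p_n(xu)-p_n(x)|+|p_n(ux)-p_n(x)|\le C\rho_n(x)\,p_n(x).
\end{equation}
\end{cor}

\begin{proof}
Let $m=\lfloor\rho_n(x)^{-2}/2\rfloor$, so that $1\le m<n$. Write $p_n=p_{n-m}*p_m$ for the first difference and $p_n=p_m*p_{n-m}$ for the second. By \eqref{eq:b2}, both are at most $Cm^{-1/2}p_{n+Am}(x)$. Lemma \ref{le:slow} gives $p_{n+Am}(x)\le Cp_n(x)$.
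\end{proof}

\section{A proof of the H.-Q. Li inequality for random walks}\label{se:Li}

\subsection{A weighted Cheeger type inequality}

We first estimate the effect of a right translation in the region where \eqref{eq:loggrad} holds.

\begin{lem}\label{le:transl}
Let $r\ge1$, and let $\Omega,\Omega'$ be Borel sets with $\Omega B_{5r}\subset\Omega'$. Assume that $\rho_n\le\tau\le\eps$ on $\Omega'$. Then, for every $y\in G_0\cap B_r$,
$$
\int_\Omega|f(zy)-f(z)|\,p_n(z)\,dz\le Cr\,e^{C\tau r}\int_{\Omega'}|\nabla f|\,p_n\,dz.
$$
\end{lem}

\begin{proof}
Let $e=y_0,\ldots,y_h=y$ be the prefixes of even length of a shortest word for $y$. By $|Pf-f|\le|\nabla f|$ and \eqref{eq:smooth} with $R=2$,
$$
|f(zy)-f(z)|\le|\nabla f|(z)+|\nabla f|(zy)+C\sum_{i<h}P^4|\nabla f|(zy_i)=\int|\nabla f|(zv)\,d\theta(v).
$$
Here $\theta$ is a measure of mass at most $Cr$, independent of $z$ and carried by $G_0\cap B_{5r}$. For $v$ in this set and $z\in\Omega$, apply \eqref{eq:loggrad} along a geodesic from $zv$ to $z$, two letters at a time. The geodesic stays in $\Omega'$, so $p_n(z)\le e^{C\tau r}p_n(zv)$. We conclude by integrating in $z$ and using the right invariance of the Haar measure.
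\end{proof}

\begin{prop}\label{pr:cheeger}
Let $w_n=\min(\rho_n,1)$. There is $C$ such that, for every $n\ge1$ and every $f$,
$$
\inf_{a\in\R}\int|f-a|\,w_n\,p_n\,dx\le C\int|\nabla f|\,p_n\,dx.
$$
\end{prop}

\begin{proof}
We use four constants $M,\Lambda,\Theta,n_0$, chosen in this order and depending only on $G$ and $\mu$. We take $M=\max(A,(32C_0)^2)$. The constant $\Lambda\ge1$ is determined by $M$ in \eqref{eq:Lambda} below, and $\Theta^2=\max(16,4M,12\Lambda)$. By lemma \ref{le:fixed} we may assume that $n\ge n_0$, with $n_0$ as large as needed.

Write $\rho=\rho_n$ and $\sigma_j=2^{-j-1}\eps$. Let $J\ge1$ be the largest index with $\sigma_J\ge\Theta/\sqrt n$. We partition $G$ into
$$
\Omega_0=\{\rho\ge\sigma_0\},\qquad\Omega_j=\{\sigma_j\le\rho<2\sigma_j\}\quad(1\le j\le J),\qquad\Omega_{J+1}=\{\rho<\sigma_J\},
$$
and we introduce the larger sets
$$
\Omega_0'=\Omega_0\cup\Omega_1,\qquad
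\Omega_j'=\{\sigma_j/2\le\rho<4\sigma_j\}\subset\Omega_{j-1}\cup\Omega_j\cup\Omega_{j+1}\quad(1\le j\le J).
$$
Subtract a constant from $f$ so that its Haar average over $\Omega_{J+1}\cap G_n$ is zero, and put
$$
I_j=\int_{\Omega_j}|f|\,p_n\,dx,\qquad E=\int|\nabla f|\,p_n\,dx.
$$
For $0\le j\le J$ choose an even integer $k_j$ between $M\sigma_j^{-2}$ and $2M\sigma_j^{-2}$. Then $A\le k_j\le n/2$. On $\Omega_j'$ we have $|x|/n\ge\sigma_j/4$, because $\Theta\ge4$. Lemma \ref{le:grow}, at times $n$ and $n-k_j$, therefore gives
\begin{equation}\label{eq:eight}
p_{n+k_j}\ge8p_n\quad\text{and}\quad p_n\ge8p_{n-k_j}\qquad\text{on }\Omega_j'.
\end{equation}

\textbf{Step 1: the intermediate shells.} Let $1\le j\le J$, $k=k_j$ and $x\in\Omega_j$. Since $k\rho(x)^2\le8M$, the bound \eqref{eq:b1} and lemma \ref{le:slow} give
\begin{equation}\label{eq:Lambda}
\int|y|\,p_n(xy^{-1})\,p_k(y)\,dy\le C\sqrt k\;p_{n+(A+1)k}(x)\le\frac{\Lambda}{\sigma_j}\,p_n(x),
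\end{equation}
where $\Lambda$ depends only on $M$, $G$ and $\mu$. Let $r=\Lambda/\sigma_j$. By \eqref{eq:Lambda}, the part $|y|>r$ of the integral $p_{n+k}(x)=\int p_n(xy^{-1})p_k(y)\,dy$ is at most $p_n(x)$. Hence, by \eqref{eq:eight},
$$
7p_n(x)\le\int_{B_r}p_n(xy^{-1})\,p_k(y)\,dy.
$$
Multiply by $|f(x)|$, integrate over $\Omega_j$, and substitute $x=zy$:
$$
7I_j\le\int_{B_r}\Bigl(\int_{\Omega_jy^{-1}}\bigl(|f(z)|+|f(zy)-f(z)|\bigr)p_n(z)\,dz\Bigr)p_k(y)\,dy.
$$
Over a distance $6r$ the function $\rho$ varies by at most $6\Lambda/(n\sigma_j)\le6\Lambda\sigma_j/\Theta^2\le\sigma_j/2$. Thus $\Omega_jB_{6r}\subset\Omega_j'$. As $p_k$ is carried by $G_0$, lemma \ref{le:transl} applies with $\Omega=\Omega_jy^{-1}$, $\Omega'=\Omega_j'$ and $\tau=4\sigma_j\le\eps$. Since $\tau r=4\Lambda$, we get
\begin{equation}\label{eq:s1}
\sigma_jI_j\le\frac{\sigma_j}7(I_{j-1}+I_j+I_{j+1})+C\int_{\Omega_j'}|\nabla f|\,p_n\,dx.
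\end{equation}

\textbf{Step 2: the outer region.} Here \eqref{eq:loggrad} is not available, but $k_0$ is bounded independently of $n$. For large $n$ we have $k_0/n\le\sigma_0/2$, so that $Z_n\in\Omega_0$ implies $Z_{n-k_0}\in\Omega_0'$. Following the last $k_0$ steps of the walk, we find
$$
I_0=\E\bigl(|f(Z_n)|\mathbf 1_{\Omega_0}(Z_n)\bigr)\le\int_{\Omega_0'}|f|\,p_{n-k_0}\,dx+\sum_{i=n-k_0}^{n-1}P^i|\nabla f|(e).
$$
By \eqref{eq:shift} the last sum is at most $CE$. With the second bound in \eqref{eq:eight}, this yields
\begin{equation}\label{eq:s2}
\sigma_0I_0\le\frac{\sigma_0}{7}(I_0+I_1)+CE.
\end{equation}

\textbf{Step 3: the central ball.} We have $B_{\sqrt n}\subset\Omega_{J+1}\subset B_{2\Theta\sqrt n}$. In particular,
$$
\vol(\Omega_{J+1}\cap G_n)\ge\tfrac12\vol(B_{\sqrt n-1})\ge c\,n^{D/2}.
$$
Let $r=4\Theta\sqrt n$. By the normalization of $f$, for $z\in\Omega_{J+1}\cap G_n$,
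$$
|f(z)|\le Cn^{-D/2}\int_{G_0\cap B_r}|f(zy)-f(z)|\,dy.
$$
Apply lemma \ref{le:transl} with $\Omega=\Omega_{J+1}$, $\Omega'=B_{22\Theta\sqrt n}$ and $\tau=23\Theta/\sqrt n$, which is at most $\eps$ for large $n$. We obtain $I_{J+1}\le C\sqrt n\,E$, and so
\begin{equation}\label{eq:s3}
\sigma_{J+1}I_{J+1}\le CE.
\end{equation}

\textbf{Step 4: summation.} Let $T=\sum_{j=0}^{J+1}\sigma_jI_j$, which is finite. No point lies in more than three of the sets $\Omega_j'$. Adding \eqref{eq:s1}, \eqref{eq:s2} and \eqref{eq:s3} gives
$$
T\le\frac17\Bigl(\frac12+1+2\Bigr)T+CE=\frac T2+CE.
$$
Thus $T\le CE$. Since $w_n\le C\sigma_j$ on $\Omega_j$ for every $j$, the proof is complete.
\end{proof}

\subsection{The gradient bound}

\begin{proof}[Proof of (i)$\Rightarrow$(ii)]
Let $n\ge1$. We claim that, for every $x$,
\begin{equation}\label{eq:kernel}
\iint|p_n(s^{-1}x)-p_n(s'^{-1}x)|\,d\mu(s)\,d\mu(s')\le Cw_n(x)\,p_{n+1}(x).
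\end{equation}
The left side is always at most $2p_{n+1}(x)$, which is enough when $\rho_n(x)>\eps/2$. Otherwise $\rho_n(s'^{-1}x)\le2\rho_n(x)\le\eps$. Then \eqref{eq:loggrad} with $u=s^{-1}s'$ bounds the integrand by $C\rho_n(x)p_n(s'^{-1}x)$, and the claim follows.

The measure $P^n(s,\cdot)$ has density $p_n(s^{-1}x)$. So, for any $a\in\R$, \eqref{eq:kernel} gives
\begin{align*}
|\nabla P^nf|(e)&\le|P^{n+1}f(e)-P^nf(e)|+\iint|P^nf(s)-P^nf(s')|\,d\mu(s)\,d\mu(s')\\
&\le P^n|\nabla f|(e)+C\,\E\bigl(|f(Z_{n+1})-a|\,w_n(Z_{n+1})\bigr).
\end{align*}
Since $w_n\le1$ and $w_n(Z_{n+1})\le2w_n(Z_n)$, the last expectation is at most
$$
P^n|\nabla f|(e)+2\int|f-a|\,w_n\,p_n\,dx.
$$
Take the infimum over $a$ and use proposition \ref{pr:cheeger}.
\end{proof}

\section{Couplings and converse statements}\label{se:conv}

We now drop the growth and parity assumptions of section \ref{se:gauss}.

\subsection{Couplings at bounded distance}

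For diffusions the next implication is part of Kuwada's duality \cite{Ku}. For the word metric we argue directly.

\begin{proof}[Proof of (ii)$\Rightarrow$(v)]
By gluing couplings along a geodesic, we may assume that $d(x,y)=1$ and $n\ge1$. From \eqref{eq:smooth} and (ii) we get a constant $K$ such that
$$
|P^nf(y)-P^nf(x)|\le CP^3|\nabla P^{n-1}f|(x)\le K\,P^n(P^2|\nabla f|)(x),
$$
and the same holds with $x$ and $y$ exchanged. Let $F$ be a closed set, and put $F_j=FB_{3j}$, $a_j=P^n(x,F_j)$ and $b_j=P^n(y,F_j)$. Both sequences are nondecreasing. For $j\ge1$, the function $P^2|\nabla\mathbf 1_{F_j}|$ is at most the indicator of $F_{j+1}\setminus F_{j-1}$. Hence
\begin{equation}\label{eq:ab}
b_j-a_j\le K\min(a_{j+1}-a_{j-1},\,b_{j+1}-b_{j-1}).
\end{equation}

Fix an integer $N>2K^2+2$, and suppose that $b_0>a_N$. Then $u=b_2-a_N$ is positive, and \eqref{eq:ab} with $j=1$ gives
$$
a_N-a_1\le b_1-a_1\le K(b_2-b_0)\le Ku.
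$$
Summing \eqref{eq:ab} over $2\le j\le N-1$, we obtain $(N-2)u\le2K(a_N-a_1)\le2K^2u$, a contradiction. Therefore $P^n(y,F)\le P^n(x,FB_{3N})$ for every closed $F$. By Strassen's theorem \cite{St}, this is the condition for the existence of a coupling carried by the closed set $\{d\le3N\}$.
\end{proof}

\subsection{Reverse Poincar\'e inequality and volume growth}

\begin{proof}[Proof of (iv)$\Rightarrow$(i) and (v)$\Rightarrow$(i)]
We proceed in three steps.

\textbf{Step 1: a reverse Poincar\'e inequality.} Under either assumption there is an integer $\ell\ge1$ such that
\begin{equation}\label{eq:weak}
|PH_tf(xs)-PH_tf(x)|^2\le C\,P^\ell H_t(|\nabla f|^2)(x),\qquad s\in S,\ t\ge0.
\end{equation}
Under (iv), apply \eqref{eq:smooth} to $H_tf$ and use Jensen's inequality. Under (v) with an integer constant $R$, the coupling and \eqref{eq:smooth} give $|P^{n+1}f(xs)-P^{n+1}f(x)|\le C_RP^{n+R+2}|\nabla f|(x)$. We then average over a Poisson distributed $n$ and use Jensen's inequality.

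To absorb the shift in time, we introduce the Markov operators
$$
Q_t=\int_0^\infty e^{-\tau}PH_{t+\tau}\,d\tau=\sum_{i\ge1}2^{-i}P^iH_t.
$$
They satisfy $PQ_t\le2Q_t$ on nonnegative functions. Averaging \eqref{eq:weak} thus gives
$$
|Q_tf(xs)-Q_tf(x)|^2\le C\,Q_t(|\nabla f|^2)(x).
$$
We now use the usual semigroup interpolation. We have $Q_t=Q_\tau H_{t-\tau}$ and
$$
\partial_\tau Q_\tau\bigl((H_{t-\tau}f)^2\bigr)=2Q_\tau(\Gamma H_{t-\tau}f)\ge Q_\tau(|\nabla H_{t-\tau}f|^2).
$$
Integrating over $0\le\tau\le t$, we get
\begin{equation}\label{eq:RP}
t\,|Q_tf(xs)-Q_tf(x)|^2\le C\,Q_t(f^2)(x).
\end{equation}

\textbf{Step 2: the entropy grows logarithmically.} The measure $\nu_t=Q_t(e,\cdot)$ is symmetric and has a density $q_t\le1$. Write $g\nu_t=Q_t(g,\cdot)$ for its left translate by $g$. For $s\in S$ we have $s\mu\le C\mu^{*4}$ by \eqref{eq:pos}, hence $s\nu_t\le C\mu^{*3}*\nu_t\le K\nu_t$ with $K\ge1$ independent of $t$. So $g\nu_t\le K^{|g|}\nu_t$ for every $g$. Applying \eqref{eq:RP} along a geodesic from $e$ to $g$ gives
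$$
t\,|Q_tf(g)-Q_tf(e)|^2\le C|g|^2K^{|g|}\int f^2\,d\nu_t.
$$
Let $h_g$ be the bounded density of $g\nu_t$ with respect to $\nu_t$. The choice $f=h_g-1$ yields
\begin{equation}\label{eq:KL}
\int h_g\log h_g\,d\nu_t\le\int(h_g-1)^2\,d\nu_t\le\frac{C|g|^2K^{|g|}}{t}.
\end{equation}

Let $\cH(t)=-\int q_t\log q_t\,dx\ge0$. Recall that $\cH(t)\le-\int q_t\log\psi\,dx$ for every probability density $\psi$. The volume of balls grows at most exponentially, so we may take $\psi$ proportional to $e^{-\beta|x|}$ with $\beta$ large. As $\nu_1$ has a finite first moment, this shows that $\cH(1)<\infty$.

Next, $\nu_{t+1}=\int g\nu_t\,d\pi(g)$ with $\pi=H_1(e,\cdot)$, and under $\pi$ the length $|g|$ is dominated by a Poisson variable. Left translations preserve the entropy, so by \eqref{eq:KL},
$$
\cH(t+1)\le-\int q_{t+1}\log q_t\,dx=\cH(t)+\iint h_g\log h_g\,d\nu_t\,d\pi(g)\le\cH(t)+\frac Ct.
$$
Hence $\cH(n)\le C(1+\log n)$ for all integers $n\ge1$.

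\textbf{Step 3: the volume of balls.} Let $F=\{q_n\ge e^{-10(1+\cH(n))}\}$. Then $\vol(F)\le Cn^C$, and $\nu_n(F)\ge9/10$ by Markov's inequality. By \eqref{eq:RP} with $f=\mathbf 1_F$, there is $c>0$ such that
$$
\nu_n\{z:\ gz\in F\}\ge\tfrac{8}{10}\qquad\text{for all }g\in B_{c\sqrt n}.
$$
Let $W$ be the set of $z$ such that right translation by $z^{-1}$ does not increase the Haar measure. Since $W\cup W^{-1}=G$ and $\nu_n$ is symmetric, $\nu_n(W)\ge1/2$. By Fubini's theorem,
$$
\tfrac3{10}\vol(B_{c\sqrt n})\le\int_G\nu_n\{z\in W:\ gz\in F\}\,dg=\int_W\vol(Fz^{-1})\,d\nu_n(z)\le Cn^C.
$$
Thus $G$ has polynomial growth, and theorem \ref{th:main} is proved.
\end{proof}

\subsection{Non-symmetric walks}

\begin{proof}[Proof of theorem \ref{th:centered}]
In the proofs of (i)$\Rightarrow$(ii) and (ii)$\Rightarrow$(v), the symmetry of $\mu$ was used only through the symmetry of the set $\{p_1>0\}$ and the bounds \eqref{eq:up}--\eqref{eq:low}. For a centered measure as in the statement, these three bounds hold on $G$, with no parity condition, by the results of Alexopoulos \cite[Section 1]{Al}. One applies them to $\mu$ and to its image under inversion to get both differences in \eqref{eq:diff}. They pass to the bipartite cover $G\times\Z/2\Z$, where the word length differs from that of $G$ by at most one. This proves the first assertion.

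Now view the discrete Heisenberg group as a lattice in $\He=\R^3$, with the law
$$
(x,y,z)(x',y',z')=\bigl(x+x',\,y+y',\,z+z'+\tfrac12(xy'-yx')\bigr),
$$
and suppose that $\mu$ is not centered. Rotations of the $(x,y)$ plane are automorphisms of $\He$, so we may assume that the mean of $(x,y)$ under $\mu$ is $(b,0)$ with $b>0$. The function $f=z-xy/2$ satisfies $f(gg')=f(g)+f(g')-y(g)x(g')$. Hence $|\nabla f|\le C(1+|y|)$, and $P^n|\nabla f|(e)\le C\sqrt n$. On the other hand,
$$
P^nf(s)-P^nf(e)=f(s)-nb\,y(s),
$$
and $y(s)\ne0$ for some $s\in S$. So $|\nabla P^nf|(e)\ge cn-C$. Both quantities involve only the values of $f$ on $B_{n+1}$, so $f$ may be truncated, and (ii) fails.
\end{proof}

\section{Functional inequalities and the diffusion limit}\label{se:inegs}

\subsection{Bobkov and logarithmic Sobolev inequalities}

The derivation of functional inequalities from \eqref{Li} in \cite[Section 6]{BBBC} relies on the diffusion property. Since (ii) holds at every step, we can use instead an induction in the manner of Bobkov \cite{Bo}, see also \cite{BM}. Let $\cI$ be the Gaussian isoperimetric function. It is concave on $[0,1]$, vanishes at $0$ and $1$, and satisfies $\cI\cI''=-1$.

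\begin{thm}\label{th:bobkov}
Let $\mu$ be admissible on a finitely generated virtually nilpotent group. Let $\alpha=\min_{s\in S}\mu(s)$, let $C_1\ge1$ be a constant for which (ii) holds, and let $K=2C_1^2\alpha^{-3}$. Then, for all $n\ge0$ and all $f$ with values in $[0,1]$,
\begin{equation}\label{eq:bobkov}
\cI(P^nf)\le P^n\Bigl(\sqrt{\cI(f)^2+Kn\,|\nabla f|^2}\Bigr).
\end{equation}
Moreover, for all real valued $f$,
\begin{equation}\label{eq:lsi}
P^n(f^2\log f^2)-P^n(f^2)\log P^n(f^2)\le5Kn\,P^n(|\nabla f|^2).
\end{equation}
\end{thm}

\begin{proof}
Let $v(g)=P(g^2)-(Pg)^2$. We have $v(g)\le2\Gamma g\le\alpha^{-1}|\nabla g|^2$. Counting only the steps which return to the starting point, we also have $\alpha|\nabla f|\le P|\nabla f|$ and $\alpha\Gamma f\le P\Gamma f$. Thus (ii) gives
\begin{equation}\label{eq:var}
v(P^nf)\le\alpha^{-1}C_1^2\,(P^n|\nabla f|)^2\le\tfrac K2\,(P^{n+1}|\nabla f|)^2.
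\end{equation}

For \eqref{eq:bobkov} we may assume that $0<f<1$. For $a,b\in(0,1)$, Taylor's formula and the bound $\cI((1-\theta)a+\theta b)\ge(1-\theta)\cI(a)$ give
$$
\cI(a)+\cI'(a)(b-a)-\cI(b)=(b-a)^2\int_0^1\frac{(1-\theta)\,d\theta}{\cI((1-\theta)a+\theta b)}\le\frac{(b-a)^2}{\cI(a)}.
$$
So $0\le\cI(Pg)-P\cI(g)\le v(g)/\cI(Pg)$, and therefore $\cI(Pg)^2\le(P\cI(g))^2+2v(g)$. Let $\Psi_n$ denote the square root in \eqref{eq:bobkov}. If \eqref{eq:bobkov} holds at time $n$, then by \eqref{eq:var} and Minkowski's inequality,
$$
\cI(P^{n+1}f)^2\le(P^{n+1}\Psi_n)^2+K(P^{n+1}|\nabla f|)^2\le(P^{n+1}\Psi_{n+1})^2.
$$
This proves \eqref{eq:bobkov} by induction.

For \eqref{eq:lsi} we may assume that $f>0$ and $n\ge1$. Put $h_j=P^j(f^2)$ and $e_j=2P^{j-1}\Gamma f$. Since $\log u\le u-1$, the left side of \eqref{eq:lsi} is
$$
\sum_{j=1}^nP^{n-j}\bigl(P(h_{j-1}\log h_{j-1})-h_j\log h_j\bigr)\le\sum_{j=1}^nP^{n-j}\Bigl(\frac{v(h_{j-1})}{h_j}\Bigr).
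$$
From $|a^2-b^2|\le2b|a-b|+(a-b)^2$ we get $P^{j-1}|\nabla(f^2)|\le2\sqrt{e_jh_j}+e_j$. Where $e_j\le h_j$, the first bound in \eqref{eq:var} then gives $v(h_{j-1})\le9\alpha^{-1}C_1^2e_jh_j$. Where $e_j>h_j$, the same estimate follows from $v(h_{j-1})\le P(h_{j-1}^2)\le\alpha^{-1}h_j^2$. The sum is therefore at most
$$
18\alpha^{-1}C_1^2\,n\,P^{n-1}\Gamma f\le9\alpha^{-3}C_1^2\,n\,P^n(|\nabla f|^2),
$$
and \eqref{eq:lsi} follows.
\end{proof}

\subsection{Back to the heat kernel}\label{se:limit}

\begin{cor}\label{co:unif}
Let $g_1,\ldots,g_k$ be elements of any nilpotent group of class at most $r$, and define $P$ and $|\nabla\cdot|$ with $\mu=\frac1{2k}\sum_i(\delta_{g_i}+\delta_{g_i^{-1}})$. Then (ii), \eqref{eq:bobkov} and \eqref{eq:lsi} hold with constants depending only on $k$ and $r$.
\end{cor}

\begin{proof}
The free nilpotent group of class $r$ on generators $a_1,\ldots,a_k$ has polynomial growth. Let $\varphi$ be the homomorphism with $\varphi(a_i)=g_i$. Apply theorems \ref{th:main} and \ref{th:bobkov} to simple random walk on this group and to the function $w\mapsto f(x\varphi(w))$.
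\end{proof}

Let now $L=\sum_{i=1}^kX_i^2$ be a sub-Laplacian on a connected nilpotent Lie group, and fix $t>0$. Take $g_i=\exp(\delta X_i)$ with $\delta^2=2kt/n$. By the central limit theorem on Lie groups \cite{We}, the law of $Z_n$ converges weakly to $e^{tL}(e,\cdot)$ as $n\to\infty$. For $f$ smooth with compact support, $\delta^{-1}|\nabla f|$ converges uniformly to $\frac1k\sum_i|X_if|$. Likewise $\delta^{-1}(f(g_i^{\pm1}\,\cdot)-f)$ converges uniformly to $\pm\hat X_if$, where $\hat X_i$ is the right invariant field equal to $X_i$ at $e$. Since $e^{tL}\hat X_if(e)=X_ie^{tL}f(e)$, dividing (ii) by $\delta$ and passing to the limit gives
$$
\sum_i|X_ie^{tL}f|\le C(k,r)\;e^{tL}\Bigl(\sum_i|X_if|\Bigr).
$$
This is \eqref{Li}, up to a factor $\sqrt k$ in the constant. The theorem of \cite{Li,BBBC} is the case $k=r=2$.

The same limit in \eqref{eq:bobkov} gives the Bobkov inequality for the heat kernel. Bobkov's own method for the Gaussian measure is an induction on the number of steps of a discrete walk, followed by the central limit theorem, and it is asked in \cite[Section 6.3]{BBBC} whether it can be adapted to $\He$. With (ii) in hand, it can. For an earlier use of the central limit theorem on $\He$, leading to a different logarithmic Sobolev inequality, see \cite{BCH}.

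\end{document}
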